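# The Goemans–Williamson integrality gap is attained in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avidor and Zwick conjectured in 2005 that solutions of the Max-Cut semidefinite program lying in any fixed dimension can be rounded with a ratio better than $\alpha_{GW}\approx0.87856$. This is true in dimensions 2 and 3. We prove that it is false in every dimension $d\ge4$. The main step is an exact isoperimetric theorem: hemispheres are the maximum cuts of the graph on $S^3$ that joins points at the Goemans–Williamson angle.

## 1. Introduction

For a graph with nonnegative edge weights, let $\mathrm{SDP}_d$ be the maximum of $\sum w_{ij}(1-y_i\cdot y_j)/2$ over unit vectors $y_i\in\mathbb R^d$. Let $\mathrm{SDP}$ be the maximum with no restriction on $d$. The best possible rounding ratio in dimension $d$ is
$$\alpha_d=\inf_G \frac{\mathrm{MaxCut}(G)}{\mathrm{SDP}_d(G)}.$$
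Hyperplane rounding [GW] gives
$$\alpha_d\ge\alpha_{GW}=\min_{0<\phi\le\pi}\frac{2\phi}{\pi(1-\cos\phi)}.$$
Throughout, $\theta=2.3311223\ldots$ is the minimizing angle.

**Previous results.**

- Feige and Schechtman [FS] proved that $\alpha_d\to\alpha_{GW}$ as $d\to\infty$.
- Work of Delorme–Poljak and Goemans gives $\alpha_2=0.88445\ldots$ (see [AZ, OV]).
- Avidor and Zwick [AZ] proved $\alpha_3\ge0.8818$. They conjectured that the rounding ratio can be improved whenever the optimal SDP solution lies in a fixed dimension.
- De Oliveira Filho and Vallentin [OV] proved upper bounds such as $\alpha_4\le0.881693$ and $\alpha_{19}\le0.878744$. They also showed that $\alpha_d>\alpha_{GW}$ exactly when some partition of $S^{d-1}$ beats the hemisphere at angle $\theta$.
- Chang, Ghoshal and Lee [CGL], following [W+], obtained the ratio $\alpha_{GW}+2^{-O(d)}$ for solutions that also satisfy the triangle inequalities. This left the original conjecture, which concerns the basic SDP, open for every $d\ge4$.

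**New results.**

**Theorem 1.** Let $(x,y)$ be a uniformly random pair of points of $S^3$ at angle $\theta$. Every measurable $f:S^3\to[-1,1]$ satisfies
$$\mathbb E\,\frac{1-f(x)f(y)}2\le\frac\theta\pi .$$
Equality holds only if $f(x)=\operatorname{sgn}(e\cdot x)$ almost everywhere, for some unit vector $e$.

**Theorem 2.** For every $\epsilon\in(0,1)$ there is a weighted graph on $O(\epsilon^{-3/2})$ vertices such that every optimal SDP solution has rank at most 4 and $\mathrm{MaxCut}\le(\alpha_{GW}+\epsilon)\,\mathrm{SDP}$.

Hence **$\alpha_d=\alpha_{GW}$ if and only if $d\ge4$**. The Avidor–Zwick conjecture is false, and the triangle inequalities cannot be removed from [CGL].

**Method.** Hsieh and Kothari [HK], refining [FKL], measure the weight gained by flipping vertices near the rounding hyperplane. They compare each vertex's neighborhood vote with a charge for the edges between flipped vertices. See also [B+], which separates these as linear and quadratic terms.

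Our argument resembles this accounting in reverse. On the sphere, the vote opposes every flip, by a margin that vanishes linearly at the hyperplane. Any cut is a hyperplane cut with some set flipped. We show that the edges inside this set can always be charged to their endpoints without exceeding the margin. Near the poles we use a worst-case charge, similar to the one in [HK]. Elsewhere we use a harmonic expansion.

Every numerical inequality below involves only elementary functions and can be checked with a calculator.

## 2. Proof of Theorem 1 from three lemmas

Put
$$\rho=-\cos\theta=0.6891577\ldots,\qquad \sigma=\sin\theta=0.7246113\ldots,\qquad c=1.05 .$$
Integrals over spheres use the uniform probability measure. Let $T$ be the operator that averages over points at angle $\theta$, and let $A=-T$. On spherical harmonics of degree $N-1$, the operator $A$ has eigenvalue
$$\lambda_N=-\frac{\sin N\theta}{N\sigma}.$$
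To five decimals:

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\lambda_N$ | −1 | .68916 | −.29992 | −.03454 | .21804 | −.22741 | .11292 | .03437 |

Since $|\lambda_N|\le1/(N\sigma)$, we have $\lambda_N<0.2181$ for all $N\ne2$.

**Coordinates.** Given a pole $e$, write $x=te+s\omega$, where $t=\sin\beta$, $s=\cos\beta$, $|\beta|\le\pi/2$ and $\omega\in S^2\subset e^\perp$. The measure is $\frac2\pi s^2\,d\beta\,d\omega$. Let $h=\operatorname{sgn}t$, so that $\langle h,Ah\rangle=2\theta/\pi-1>0.484$.

The height of a random neighbor of $x$ is uniform on $[-\rho t-\sigma s,\,-\rho t+\sigma s]$. Therefore
$$Ah=hm,\qquad m=\min\Big\{1,\frac{\rho|t|}{\sigma s}\Big\}.$$
Define the cutoff $\eta=1-(|t|-0.78)_+$. Since $\sigma<0.78$, the same description gives
$$Z:=2T(1-\eta)=\frac{(\rho|t|+\sigma s-0.78)_+^2}{2\sigma s}.$$

**A basis.** We use the standard orthonormal basis of $L^2(S^3)$ obtained by normalizing
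$$s^l\,C^{(l+1)}_{N-l-1}(t)\,\mathcal Y(\omega),\qquad N\ge l+1 .$$
Here $C$ is a Gegenbauer polynomial, and $\mathcal Y$ runs over an orthonormal basis of degree-$l$ harmonics on $S^2$. Each such function is a harmonic of degree $N-1$. Put
$$L=l(l+1),\qquad W_N=\int_0^{\pi/2}\cos^{2N}\gamma\,d\gamma=\frac\pi2\binom{2N}N4^{-N}.$$
Let $B$ be the operator that is diagonal in this basis, with entries
$$b_N=\frac{2.85}{N^2-L+16}+0.055\,W_N\,\mathbf 1_{N=l+1}+0.16\,W_5\,\mathbf 1_{N=5,\ l=4}.\tag{1}$$

**Lemma A.** If $u\in L^2(S^3)$ is orthogonal to $x\mapsto e'\cdot x$ for every $e'\perp e$, then
$$\langle u,Au\rangle\le\langle u,Bu\rangle+c\|tu\|^2+0.81\langle u,t\rangle^2 .$$

**Lemma B.** If $0\le hu\le1$, then $\langle u,Bu\rangle\le\int|u|R$. Here $R$ is the even function of $\beta$ given for $\beta\ge0$ by
$$R=2.85\min\Big\{\frac2{17},\frac{4s+t-4e^{-4\beta}}{68s}\Big\}+0.055\int_0^\beta\cos^2\gamma\,d\gamma+0.16\,s^4\int_0^\beta\cos^6\gamma\,d\gamma .$$

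**Lemma C.** For $0<|t|<1$,
$$\eta\,(R+0.02|t|)+c\,\eta^2t^2+Z<m .$$

**Proof of Theorem 1.** Suppose $\langle f,Af\rangle\ge2\theta/\pi-1$. We show that $f=h$ for a suitable pole. For any pole put $v=(h-f)/2$, so that $0\le hv\le1$.

*Choosing the pole.* Let $w$ be the squared norm of the degree-one part of $f$. Then $0.484\le0.6892w+0.2181(1-w)$, so $w>0.5644$. Take the pole $e_0$ in the direction of this part. Then $\int ft=\sqrt w/2>0.3756$. Since $\int|t|=4/(3\pi)$, we get $\int|v||t|<0.0245$ for the pole $e_0$.

Let $\Gamma(t)=\int_0^t\eta$, so that $\eta|t|\le|\Gamma(t)|\le|t|$. Choose $e$ to maximize
$$\int f(x)\,\Gamma(e\cdot x)=\int|\Gamma|-2\int|v||\Gamma| ,$$
and set $u=\eta v$. Comparison with $e_0$ gives
$$0\le\langle u,t\rangle\le\int|v||\Gamma|<0.0245.\tag{2}$$
Stationarity gives $\int f\eta\,(e'\cdot x)=0$ for $e'\perp e$. The same holds for $h$ by symmetry. So $u$ satisfies the hypotheses of Lemmas A and B.

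*Accounting for the flips.* Since $f=h-2v$,
$$0\le\tfrac14\big(\langle f,Af\rangle-\langle h,Ah\rangle\big)=\langle v,Av\rangle-\int|v|m .$$
From $0\le1-\eta(x)\eta(y)\le(1-\eta(x))+(1-\eta(y))$ and $|v|\le1$, we obtain
$$\langle v,Av\rangle\le\langle u,Au\rangle+\int|v|Z .$$
Now apply Lemmas A and B, the bound $u^2\le\eta^2|v|$, and (2). As $0.81\cdot0.0245<0.02$, this gives
$$0\le\int|v|\,\big[\eta(R+0.02|t|)+c\eta^2t^2+Z-m\big].$$
By Lemma C, $v=0$ almost everywhere. ∎

## 3. Proof of Lemma A

The inequality splits over the harmonics $\mathcal Y$. Fix one, of degree $l$, and let $u_N$ $(N\ge l+1)$ be the corresponding coefficients of $u$. Put
$$Y_N=N(N-1)-L,\qquad a_N^2=\frac{Y_{N+1}}{4N(N+1)}=\frac14\Big(1-\frac L{N(N+1)}\Big).$$
By the Gegenbauer recurrence, multiplication by $t$ is tridiagonal, with zero diagonal and entry $a_N$ between $N$ and $N+1$. Hence
$$c\|tu\|^2=\frac{c\,u_{l+2}^2}{2(l+2)}+\sum_{N\ge l+1}\Lambda_N,\qquad \Lambda_N=c\,(a_Nu_N+a_{N+1}u_{N+2})^2 .$$
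We call the indices $N$ *sites*, and $\Lambda_N$ the *link* between $N$ and $N+2$. Since $\|t\|=1/2$, we must prove
$$\sum_N(\hat b_N-\lambda_N)u_N^2+\sum_N\Lambda_N\ge0,\tag{3}$$
where
$$\hat b_N=b_N+\frac c{2N}\mathbf 1_{N=l+2}+0.2025\cdot\mathbf 1_{N=2,\ l=0},$$
and where $u_2=0$ if $l=1$.

We bound each link below by a diagonal form and check that every resulting coefficient is nonnegative. At large $N$ this is a summation by parts that cancels the oscillation of $\lambda_N$, a standard device for oscillating Schrödinger potentials.

### 3.1 An auxiliary sequence

Define
$$r_N=\frac{Y_{N+1}}{Y_{N+2}}=\frac{(N-l)(N+l+1)}{(N-l+1)(N+l+2)},$$
$$\varepsilon_N=1-r_N=\frac{2(N+1)}{Y_{N+2}},\qquad g_N=\frac1{r_N}-1=\frac{2(N+1)}{Y_{N+1}} .$$
Always $\varepsilon_N\le2/3$ and $g_N\le2$.

Let $X_N\in[0,1]$ be the product of independent $\mathrm{Beta}(\frac{N-l}2,\frac12)$ and $\mathrm{Beta}(\frac{N+l+1}2,\frac12)$ variables. Its moments are $\mathbb EX_N^j=r_Nr_{N+2}\cdots r_{N+2j-2}$. Therefore
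$$S_N:=\mathbb E\frac1{1-e^{2i\theta}X_N}\qquad\text{satisfies}\qquad S_N=1+r_Ne^{2i\theta}S_{N+2}.$$
Write $S_N=P_N-iQ_N$, and set
$$U_N=\operatorname{Im}(e^{iN\theta}S_N)=P_N\sin N\theta-Q_N\cos N\theta,$$
$$V_N=U_N-\sin N\theta=r_NU_{N+2}.$$

We drop the subscript $N$ when it is clear. Let $\delta=1-2\rho^2=0.05012\ldots$ and $\Delta=1+2\delta X+X^2$. Then
$$P=\mathbb E\frac{1+\delta X}\Delta=\frac12+\mathbb E\Big[(1-X)\frac{1+X}{2\Delta}\Big],\qquad Q=2\rho\sigma\,\mathbb E\frac X\Delta .$$
On $[0,1]$ we have $(1+X)/1.168\le\Delta\le(1+\delta)(1+X)$, and $X/(1+0.1X+X^2)$ is concave. It follows that
$$\tfrac12+0.476\varepsilon\le P\le\tfrac12+0.584\varepsilon,\qquad 0.4755\,r\le Q\le\frac r{1+0.1r+r^2}.\tag{4}$$
Since $X^2\le(1+\delta X)(\delta X+X^2)$, Cauchy–Schwarz gives $Q^2\le P(1-P)$. Consequently
$$\frac{U^2}P+\frac{V^2}{1-P}=\sin^2N\theta+\frac{Q^2\cos^2N\theta}{P(1-P)}\le1.\tag{5}$$

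### 3.2 The links with $N\ge8$

For real $p,q,F$ and $r>0$,
$$c(p+q)^2\ge F(p^2-q^2)-\frac{F^2}{4c}(p-q)^2\ge F(p^2-q^2)-\frac{F^2}{4c}\Big[\big(1+\tfrac1r\big)p^2+(1+r)q^2\Big].$$
Apply this to every link $\Lambda_N$ with $N\ge8$, taking $r=r_N$ and
$$F=\frac{4(N+1)V_N}{\sigma Y_{N+1}}=\frac{4(N+1)U_{N+2}}{\sigma Y_{N+2}}.$$
With $M=N+2$, the result is
$$\Lambda_N\ge\Big(\frac{V_N}{\sigma N}-\frac{K_NV_N^2}{c\sigma^2N}\Big)u_N^2-\Big(\frac{U_M}{\sigma M}+\frac{K'_MU_M^2}{c\sigma^2M}\Big)u_M^2,$$
where
$$K_N=\tfrac12g_N(2+g_N),\qquad K'_N=\tfrac12\varepsilon_{N-2}(2-\varepsilon_{N-2}).$$
These coefficients are bounded, so all sums converge absolutely.

In each parity, call the smallest site $N\ge\max(8,l+1)$ *initial*, and call the later sites *interior*. Note that $\lambda_N=(V_N-U_N)/(\sigma N)$. After the substitution, the diagonal coefficient in (3) is $\hat b_N-D_N$, where
$$D_N=\begin{cases}\lambda_N&N\le7,\\[3pt] -\dfrac{U}{\sigma N}+\dfrac{KV^2}{c\sigma^2N}&N\text{ initial},\\[8pt] \dfrac{KV^2+K'U^2}{c\sigma^2N}&N\text{ interior}.\end{cases}$$
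The links $\Lambda_N$ with $N\le7$ are still unused.

### 3.3 Interior sites

Here $N\ge10$ and $N\ge l+3$. We show $D_N\le b_N$.

Put $\xi=\varepsilon_{N-2}=2(N-1)/Y_N$. Then $g\le\xi$, because
$$2/g=N-\frac L{N+1}\ge N-\frac L{N-1}=2/\xi .$$
By (5), $KV^2+K'U^2\le\max\{K(1-P),\,K'P\}$. By (4) and $\varepsilon=g/(1+g)$,
$$K(1-P)\le\frac g2\cdot\frac{(1+g/2)(1+0.048g)}{1+g}\le\frac g2,\qquad K'P\le\frac\xi2\Big(1-\frac\xi2\Big)(1+1.168\varepsilon).$$
If both are at most $\Theta\xi/2$, then $D_N\le b_N$ follows from
$$\Theta\Big(1-\frac1N\Big)\Big(1+\frac{N+16}{Y_N}\Big)\le2.85\,c\sigma^2=1.5712\ldots\tag{6}$$

*Case $N\ge l+4$.* We may take $\Theta=1.09$, since $\varepsilon\le\xi/(1+\xi)$ and $(1-\xi/2)(1+2.168\xi)\le1.09(1+\xi)$ for all $\xi$. Also $Y_N\ge6N-12$. So the left side of (6) is at most
$$1.09\,\frac{(N-1)(7N+4)}{N(6N-12)}.$$
This decreases in $N$ and is below $1.513$ at $N=10$.

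*Case $N=l+3$.* Here $Y_N=4N-6$, $\xi>1/2$, $g\le0.41$, and
$$\Big(1-\frac\xi2\Big)(1+1.168\varepsilon)=\frac{(3N-5)(5.168N-0.832)}{(4N-6)(4N-2)}\le0.985 .$$
The last inequality is $0.256N^2-3.184N+7.66\ge0$, which holds for $N\ge10$. So the left side of (6) is at most
$$0.985\,\frac{(N-1)(5N+10)}{N(4N-6)}.$$
This decreases in $N$ and is below $1.565$ at $N=10$.

### 3.4 Initial sites with $N\ge10$

Here $N=l+1$ or $N=l+2$. We show $D_N\le\hat b_N$.

Let $k\ge K/(c\sigma^2)$. Use (5) to eliminate $V^2$, and maximize over $U$. This gives
$$ND_N\le k(1-P)+\frac P{4\sigma^2k(1-P)}.\tag{7}$$
The right side is convex in $P$, so it suffices to evaluate it at the ends of the range given by (4).

*Case $N=l+1$.* Here $\varepsilon=\frac{N+1}{2N+1}$ and $g\le1.1$. So $P\in[0.738,0.806]$, and we may take $k=3.1$. Then (7) gives $ND_N\le1.246$. Since $NW_N$ increases and $W_{10}>0.2767$,
$$N\hat b_N\ge\frac{28.5}{26}+0.55\,W_{10}>1.248 .$$

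*Case $N=l+2$.* Here $\varepsilon=\frac{N+1}{3N}$ and $g\le11/19$. So $P\in[0.658,0.715]$, and we may take $k=2.1$. Then (7) gives $ND_N\le1.168$, while
$$N\hat b_N=\frac{2.85N}{3N+14}+0.525>1.172 .$$

### 3.5 The sites $N\le9$

The sites 8 and 9 are initial whenever they exist.

*Site 9.* To five decimals, $\sin9\theta=0.84739$ and $\cos9\theta=-0.53097$. Also $\varepsilon\ge2/11$. By (4),
$$U\ge0.676+0.15\varepsilon\ge0.703 .$$
Moreover $U\le\sqrt P<0.95$, so $|V|\le0.145$. Thus $D_9\le-0.1077+0.0043K$. We have $K\le4$ always, and $K\le7/18$ for $l\le5$. Hence
$$D_9<0\ \text{ always},\qquad D_9\le-0.106\ \text{ for }l\le5 .$$

*Site 8.* To five decimals, $V=0.19923(1-P)-0.97995\,Q$. In particular $V\le0.1$. Also
$$D_8=\lambda_8-\frac V{8\sigma}+\frac{KV^2}{8c\sigma^2}.$$
For $l\le6$ we have $r\in[5/8,4/5]$, and (4) gives $|V|\le0.4$. For $l=7$ we have $r=8/17$, and (4) gives $|V|\le0.326$. The value of $K$ is at most $0.521$, $0.78$ and $1.758$ for $l\le5$, $l=6$ and $l=7$ respectively. Hence
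$$D_8\le0.123\ \ (l\le5),\qquad D_8\le0.132\ \ (l=6),\qquad D_8\le0.134\ \ (l=7).$$

So among the sites $N\le9$, only $N\in\{2,5,7,8\}$ can have $D_N>0$. The pair $(l,N)=(1,2)$ is excluded by hypothesis. Four further pairs satisfy $\hat b_N\ge D_N$ directly:

| $(l,N)$ | (4,5) | (6,7) | (6,8) | (7,8) |
|---|---|---|---|---|
| $\hat b_N\ge$ | .2188 | .1239 | .1406 | .1357 |

For each remaining pair we use the unused link to a donor site $M=N\pm2$, through the inequality
$$c(p+q)^2\ge Fp^2-\frac{cF}{c-F}\,q^2\qquad(0\le F<c).$$
Here $p=a\,u_N$ and $q=a'u_M$ are the two terms of that link. In the table below:

- the *supply* is $\hat b_N+Fa^2$;
- the *charge* is $a'^2cF/(c-F)$;
- the *reserve* is $\hat b_M-D_M$.

| $l$ | $N$ | $M$ | $F$ | supply ≥ | charge ≤ | reserve ≥ |
|---|---|---|---|---|---|---|
| 0 | 2 | 4 | .33 | .6900 | .1204 | .1236 |
| 0 | 5 | 3 | .62 | .2245 | .3785 | .4139 |
| 1 | 5 | 3 | .67 | .2238 | .3857 | .4238 |
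| 2 | 5 | 3 | .80 | .2214 | .4200 | .4499 |
| 3 | 5 | 7 | .10 | .2182 | .0198 | paid in next row |
| 3 | 7 | 9 | .405 | .1333 − .0198 | .1374 | .1395 |
| 0, 1, 2, 4, 5 | 7 | 9 | .32 | .1147 | .1151 | .1353 |
| 0, 1, 2, 3, 4 | 8 | 6 | .50 | .1278 | .2387 | .2822 |
| 5 | 8 | 6 | .60 | .1266 | .1000 | .2822 |

In every row the supply exceeds $D_N$ and the charge is covered. For a fixed $l$, no link or reserve is used twice. We discard the remaining links, which are nonnegative. All coefficients are now nonnegative, which proves (3). ∎

## 4. Proof of Lemma B

Write $B=2.85B_1+0.055B_2+0.16B_3$ according to (1). We bound each form by one with a nonnegative symmetric kernel, and then apply the following rule.

*Charging rule.* Pairs in opposite hemispheres have $u(x)u(y)\le0$ and are dropped. For pairs in the same hemisphere, keep twice the contribution of those in which $y$ is closer to the equator than $x$, and use $u(x)u(y)\le|u(x)|$.

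**The operator $B_1$.** Recall that $N^2-1$ and $L$ are the Laplace eigenvalues on $S^3$ and $S^2$. For a polynomial $\varphi$, put $\psi=s\varphi$. Then
$$\langle\varphi,B_1^{-1}\varphi\rangle=\int\Big(\varphi_\beta^2+(s^{-2}-1)|\nabla_\omega\varphi|^2+17\varphi^2\Big)\ge\frac2\pi\,\mathbb E_\omega\int(\psi_\beta^2+16\psi^2)\,d\beta .$$
In the last step we dropped the middle term and integrated by parts.

Let $\mathcal G$ be the Dirichlet Green function of $-\partial_\beta^2+16$ on $[-\pi/2,\pi/2]$. Since $\langle u,B_1u\rangle=\sup_\varphi\big(2\langle u,\varphi\rangle-\langle\varphi,B_1^{-1}\varphi\rangle\big)$, maximizing separately on each meridian gives
$$\langle u,B_1u\rangle\le\frac2\pi\,\mathbb E_\omega\iint\mathcal G(\beta,\gamma)\,u(\beta,\omega)u(\gamma,\omega)\cos\beta\cos\gamma\,d\beta\,d\gamma .$$
The charging rule bounds this by $\int|u|R_1$, where for $\beta\ge0$
$$R_1=\frac2s\int_0^\beta\mathcal G(\beta,\gamma)\cos\gamma\,d\gamma .$$
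The maximum principle gives $0\le\mathcal G\le e^{-4|\beta-\gamma|}/8$, so $R_1\le(4s+t-4e^{-4\beta})/(68s)$. Also $\int_{-\pi/2}^{\pi/2}\mathcal G(\beta,\gamma)\cos\gamma\,d\gamma=s/17$, so $R_1\le2/17$.

**The operator $B_2$.** The function $s^l\mathcal Y$ has squared norm $4W_{l+1}/\pi$. Hence
$$\langle u,B_2u\rangle=\frac1\pi\sum_{l,\mathcal Y}\Big(\mathbb E_\omega\,\mathcal Y(\omega)\int u\,s^{l+2}\,d\beta\Big)^2 .$$
By the addition formula, this equals
$$\frac1\pi\iint\mathbb E_{\omega,\omega'}\big[u(\beta,\omega)u(\gamma,\omega')\,\Pi_{\cos\beta\cos\gamma}(\omega,\omega')\big]\cos^2\beta\cos^2\gamma\,d\beta\,d\gamma .$$
Here $\Pi_z=\sum_{l,\mathcal Y}z^l\,\mathcal Y(\omega)\mathcal Y(\omega')$ is the Poisson kernel of $S^2$, which is nonnegative and has mean 1. The charging rule gives the weight $\int_0^\beta\cos^2\gamma\,d\gamma$.

**The operator $B_3$.** Its form is the $l=4$ part of the sum above. By Bessel's inequality it is at most $\frac1\pi\mathbb E_\omega(\int u\,s^6\,d\beta)^2$. The charging rule gives the weight $s^4\int_0^\beta\cos^6\gamma\,d\gamma$. ∎

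## 5. Proof of Lemma C

By symmetry, assume $t>0$. Let $\beta_0=\pi-\theta=0.81047\ldots$, so that $\sin\beta_0=\sigma$.

### 5.1 The range $0<\beta\le\beta_0$

Here $\eta=1$ and $m=\rho t/(\sigma s)$. We use three bounds.

1. $\int_0^\beta\cos^2\gamma\,d\gamma\le t$.
2. $\int_0^\beta\cos^6\gamma\,d\gamma\le ts$. The difference of the two sides has derivative $(s^2-1)(s^4+s^2-1)$, so it first decreases and then increases. It vanishes at 0, and at $\beta_0$ it is at most $5\pi/32-\rho\sigma<0$.
3. $Z\le0.114\,t^2/s$. Indeed, $s\le1-t^2/2$ and the AM–GM inequality give
$$\rho t+\sigma s-0.78\le0.6892t-0.3623t^2-0.0553\le0.4062\,t .$$

So $s\,(m-R-0.02t-ct^2-Z)\ge G(\beta)$, where
$$G=0.909t-0.1677(s-e^{-4\beta})-0.16\,ts^6-0.075\,ts-1.05\,t^2s-0.114\,t^2 .$$

For $0<\beta\le0.1$, Taylor's theorem gives
$$G\ge0.674t-0.1677(s-e^{-4\beta})-1.164t^2\ge0.0032\beta+0.26\beta^2-1.91\beta^3>0 .$$

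For larger $\beta$ we interpolate between the following values.

| $\beta$ | .1 | .2 | .3 | .4 | .5 | .6 | .7 | $\beta_0$ |
|---|---|---|---|---|---|---|---|---|
| $G\ge$ | .0017 | .0036 | .0042 | .0044 | .0067 | .013 | .029 | .059 |

Differentiating twice,
$$G''=\big[-0.909t+0.3ts-0.228(1-2t^2)\big]+0.1677(s+16e^{-4\beta})+0.16\,ts^4(49s^2-30)+1.05\,s(9t^2-2).$$
The bracket is negative, and $ts^4(49s^2-30)\le19\,ts^6\le4.53$. Hence
$$G''\le0.9+2.7e^{-4\beta}+1.05\,s(9t^2-2).$$
This is at most $1.1$ on $[0.1,0.2]$, at most $2.2$ on $[0.2,0.5]$, and at most $4$ on $[0.5,\beta_0]$.

If $G''\le M$ on an interval of length $\ell$, with $M\ge0$, then $G$ is at least its smaller endpoint value minus $M\ell^2/8$. In the three ranges, these losses are at most $0.0014$, $0.0028$ and $0.0062$. So $G>0$ throughout.

### 5.2 The range $\sigma\le t<1$

Here $m=1$, and
$$R+0.02t\le H(t):=0.1677\min\Big\{2,\,1+\frac t{4s}\Big\}+0.079s^4+0.0432+0.02t .$$

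*The term $\eta H$.* Let $t_1=4/\sqrt{17}$. On $[\sigma,0.78]$, the function $\eta H=H$ is convex in $t$. On $[0.78,t_1]$ we have
$$\eta\ge0.8,\qquad H'\le0.042s^{-3}+0.02,\qquad H''\ge0.25s^{-3}+0.26 .$$
So $(\eta H)''=\eta H''-2H'>0$ there too. At $t=\sigma,\ 0.78,\ 0.94$, the value of $\eta H$ is below $0.291$. At $t=0.96$ it is below $0.307$. On $[t_1,1]$ it is at most $0.81\cdot0.399<0.324$.

*The term $c\eta^2t^2$.* We have $\eta t\le t(1.78-t)$. The right side has its maximum at $t=0.89$ and decreases afterwards.

*The term $Z$.* From $t\le(t^2+0.78^2)/1.56$ we get $Z\le\zeta(s)_+^2/(2\sigma)$, where
$$\zeta(s)=\frac{0.7247s-0.4417s^2-0.0694}{\sqrt s}.$$
This function is concave in $\sqrt s$. Its maximum is at $s=0.6300\ldots$ and is below $0.267$. In particular, it increases in $s$ for $s\le0.63$.

These facts give the following bounds.

| range of $t$ | $\eta H\le$ | $c\eta^2t^2\le$ | $Z\le$ | sum |
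|---|---|---|---|---|
| $[\sigma,\,0.94]$ | .291 | .659 | .0493 | .9993 |
| $[0.94,\,0.96]$ | .307 | .655 | .0330 | .9950 |
| $[0.96,\,1)$ | .324 | .651 | .0242 | .9992 |

Each sum is less than $m=1$. This proves Lemma C and completes the proof of Theorem 1. ∎

## 6. Finite graphs: proof of Theorem 2

For a large integer $D$, take the Jackson-type kernel
$$J(x,y)\propto\Big(\frac{\sin(D\phi/2)}{\sin(\phi/2)}\Big)^6,\qquad\phi=\angle(x,y),$$
normalized so that $\int J(x,y)\,dy=1$. It is a nonnegative polynomial in $x\cdot y$ of degree at most $3D$. Its eigenvalue $j_N$ on harmonics of degree $N-1$ lies in $[-1,1]$ and vanishes for $N-1>3D$. Before normalization its integral is $\Omega(D^3)$. Therefore
$$1-j_2=\int J\,(1-\cos\phi)=O\Big(D^{-3}\int_0^\pi\min(D,1/\phi)^6\phi^4\,d\phi\Big)=O(D^{-2}).$$

Polynomials of degree at most $6D$ on $S^3$ form a space of dimension $O(D^3)$. By Carathéodory's theorem, there are $n=O(D^3)$ points $x_i$ and weights $\mu_i>0$ that integrate all of them exactly. Put $J_i=J(x_i,\cdot)$, so that $\sum_i\mu_iJ_i\equiv1$. Give the ordered pair $(i,j)$ the weight
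$$w_{ij}=\mu_i\mu_j\langle J_i,TJ_j\rangle\ge0 .$$
These weights are symmetric and sum to 1. Loops contribute nothing to cuts or to the SDP, so they may be deleted.

For unit vectors $y_i$ in any dimension, let $\Phi=\sum_i\mu_iy_iJ_i$. Then $|\Phi|\le1$ pointwise, and
$$\sum_{i,j}w_{ij}\frac{1-y_i\cdot y_j}2=\frac{1+\langle\Phi,A\Phi\rangle}2 .$$
Taking $y_i=\pm1$ and applying Theorem 1 gives $\mathrm{MaxCut}\le\theta/\pi$.

Now let $\varphi$ run over an orthonormal basis of harmonics of degree at most $3D$, and let $N(\varphi)$ be the degree plus one. These functions are also orthonormal in $\ell^2(\mu)$. For large $D$ we have $\rho j_2^2>0.2181$, so Bessel's inequality gives
$$\langle\Phi,A\Phi\rangle=\sum_\varphi\lambda_{N(\varphi)}\,j_{N(\varphi)}^2\,\Big|\sum_i\mu_i\varphi(x_i)y_i\Big|^2\le\rho j_2^2 .$$
Equality holds for $y_i=x_i$. Conversely, equality forces $y_i$ to be a fixed linear image of $x_i$. Thus $\mathrm{SDP}=(1+\rho j_2^2)/2$, and every optimal solution has rank at most 4. Finally,
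$$\frac{\mathrm{MaxCut}}{\mathrm{SDP}}\le\frac{2\theta}{\pi(1+\rho j_2^2)}=\alpha_{GW}+O(D^{-2}).$$
Take $D$ to be a sufficiently large integer of order $\epsilon^{-1/2}$. ∎
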